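\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[H\"older plus BV and Expanding Interval Maps]{H\"older plus BV: An Optimal Banach Space for Piecewise Expanding Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
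\subjclass[2020]{Primary: 37C30; Secondary: 37E05, 37D35}
\keywords{Bounded variation, H\"older weight, transfer operator, expanding map, essential spectral radius}

\begin{document}

\begin{abstract}
We consider transfer operators of piecewise expanding interval maps with countably many branches and piecewise H\"older weights, and we minimise the essential spectral radius over the choice of Banach space. The minimum is taken over all spaces of bounded functions which contain $\BV$ and the functions with the modulus of continuity dictated by the weight. We give a formula for it and construct a space which attains it. In the standard cases this space is $\cC^{\alpha}+\BV$, and the radius is the larger of the rate known for weights of bounded variation and the rate known for maps without discontinuities. When the second rate dominates, allowing unbounded functions gives no further gain.
\end{abstract}

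\maketitle

\section{Introduction}

Let $f$ be a piecewise expanding map of the interval and let $\cL$ be its transfer operator with weight $\xi$. The essential spectral radius of $\cL$ limits the precision to which correlations can be described by finitely many eigenvalues, and it depends on the space on which $\cL$ acts. Two cases are classical. If $\xi$ has bounded variation one uses $\BV$, and the radius is the maximal growth rate $\lambda_1$ of the products $\xi^{(n)}=\prod_{i<n}\xi\circ f^i$ \cite{Ke84,BK}. If there are no discontinuities and $\xi$ is $\alpha$-H\"older one uses $\cC^\alpha$, and the radius is the exponential of the pressure of $\log\abs{\xi}-\alpha\log\abs{f'}$ \cite{Ru,CI,GL}.

When the map is not Markov and the weight is only H\"older, neither space is invariant in general. Keller \cite{Ke85} and Thomine \cite{Th} found substitutes for maps with finitely many branches. Butterley \cite{Bu13} allowed countably many branches by interpolating between measures and $\BV$. Assuming $f'\in\Lp{p}$ for some $p>1/\alpha$, he bounded the spectral radius by $\lambda_2=\lim\norm{\xi^{(n)}(f^n)'}_\infty^{1/n}$ and the essential spectral radius by $\lambda_1^{\alpha}\lambda_2^{1-\alpha}$. Later improvements are best compared by means of the functions
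\[
\Phi_n=\abs{\xi^{(n)}}\,\abs{(f^n)'}^{1-\alpha}.
\]
Liverani \cite{Li} weakened both the integrability and the summability assumptions of \cite{Bu13}. In the limit of the available regularity his estimate leads to the growth rate of $\Phi_n$ in $\Lp{\infty}$. For finitely many branches, each extending to a diffeomorphism with H\"older derivative, Baladi and Castorrini \cite{BC} obtained pressure bounds on Sobolev spaces. In the corresponding limit these give the larger of $\lambda_1$ and the growth rate of $\Phi_n$ in $\Lp{1/(1-\alpha)}$. Further results on Keller and Besov spaces are in \cite{Bu14,AS}.

All of these spaces measure jumps and H\"older oscillations on a single scale of regularity. Here we keep the two apart. The sum $\cC^\alpha+\BV$ is a Banach algebra, and modulo compact operators $\cL$ acts on the two summands by a triangular matrix. For example, if there are finitely many branches and $1/f'$ is piecewise H\"older, we find that on this space
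\[
\ress(\cL)=\max\Big\{\lambda_1,\ \limsup_{n\to\infty}\norm{\Phi_n}_{\Lp{1}}^{1/n}\Big\}.
\]
We also prove that no Banach space between $\cC^\alpha+\BV$ and $\Lp\infty$ gives a smaller value. If the second term is the larger, then no Banach space between $\cC^\alpha$ and $\Lp1$ does either. With an adapted modulus of continuity the construction covers every map and weight of \cite{Bu13}, and requires no integrability or distortion assumption on $f'$.

The question of the best possible space was studied by Butterley, Canestrari and Jain \cite{BCJ}, whose construction is for piecewise $\cC^\infty$ data. Lower bounds caused by discontinuous observables are given by Butterley and Smania \cite{BS}. For smoother weights, the idea of following the jumps separately from a regular part appears in \cite{Ba07,BCJ}. We treat the infinitely many branches of small weight in the manner of Rychlik \cite{Ry}.

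\section{H\"older plus Bounded Variation}\label{sec:spaces}

Let $\Omega=(0,1)$. By an interval we mean a non-empty open subinterval $I\subset\Omega$. We write $\abs I$ for its length and $\osc(u,I)=\sup_{x,y\in I}\abs{u(x)-u(y)}$. A \emph{gauge} is a function $W$ from intervals to $(0,\infty)$ which is monotone under inclusion and satisfies $\sup_{\abs I\le\delta}W(I)\to0$ as $\delta\to0$. Let $\Lip(W)$ be the Banach space of functions $u$ with
\[
\norm u_W:=\norm u_\infty+\sup_I\frac{\osc(u,I)}{W(I)}<\infty .
\]
Its elements extend continuously to $[0,1]$, and its unit ball is compact in the uniform norm. The gauge $\abs I^\alpha$ gives $\cC^\alpha$.

Let $\fM$ be the space of complex Borel measures on $[0,1]$ and define
\[
\pi:\Lip(W)\oplus\fM\to\Lp\infty(\Omega),\qquad \pi(u,\nu)(x)=u(x)+\nu([0,x)).
\]
The image of $\pi$ is
\[
\fA_W:=\Lip(W)+\BV,
\]
and it is a Banach space with the quotient norm.

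The following identity separates oscillations from jumps. For $\phi$ continuous on $[0,1]$ and $0\le a\le b\le1$, let $R_{a,b}\phi$ equal $0$ on $[0,a]$, $\phi-\phi(a)$ on $[a,b]$, and $\phi(b)-\phi(a)$ on $[b,1]$. Then
\begin{equation}\label{eq:split}
\phi\,\one_{(a,b)}=\pi\big(R_{a,b}\phi,\ \phi(a)\delta_a-\phi(b)\delta_b\big),
\qquad \osc(R_{a,b}\phi,I)\le\osc(\phi,I).
\end{equation}
Taking $b=1$ and integrating in $a$ against $\nu$ shows that multiplication is bounded from $\Lip(W)\times\BV$ to $\fA_W$. So $\fA_W$ is a Banach algebra, up to an equivalent norm.

We will use Nussbaum's formula \cite{Nu}. It says that a bounded operator $A$ has $\ress(A)=\lim r_n^{1/n}$, where $r_n$ is the infimum of those $r$ for which finitely many balls of radius $r$ cover the image of the unit ball under $A^n$. Outside the disc of radius $\ress(A)$ the spectrum consists of isolated eigenvalues with spectral projections of finite rank.

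\section{Piecewise Expanding Maps}\label{sec:maps}

Let $\{\omega_j\}$ be a finite or countable family of disjoint intervals of total length one. Let $f:\bigcup_j\omega_j\to\Omega$ be $\cC^1$ with $\abs{f'}\ge\sigma>1$. Fix $\alpha\in(0,1)$ and a weight $\xi:\bigcup_j\omega_j\to\mathbb C$ such that
\begin{equation}\label{eq:standing}
\abs{\xi(x)-\xi(y)}\le C_\xi\abs{x-y}^\alpha\ \text{ for all $j$ and $x,y\in\omega_j$},
\qquad \sum_j\sup_{\omega_j}\abs\xi<\infty .
\end{equation}
The transfer operator $\cL h(x)=\sum_{f(y)=x}\xi(y)h(y)$ is then bounded on $\Lp\infty$.

Let $\cP_n$ be the set of \emph{$n$-cylinders}, the non-empty sets $\bigcap_{i<n}f^{-i}\omega_{j_i}$, with $\cP_0=\{\Omega\}$. They are intervals of length at most $\sigma^{-n}$. For an interval $I$ let $\cP_n(I)$ consist of the non-empty sets $\omega\cap f^{-n}I$ with $\omega\in\cP_n$. The oscillation which one application of $\cL$ can create is measured by
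\[
V(I):=\sum_{J\in\cP_1(I)}\osc(\xi,J),\qquad d(I):=\abs I^\alpha+V(I).
\]
By \eqref{eq:standing} and dominated convergence, $d$ is a gauge. We say that the weight is \emph{regular} if $V(I)\le C\abs I^\alpha$ for all $I$. In that case $d(I)$ is comparable to $\abs I^\alpha$ and
\[
\fA_d=\cC^\alpha+\BV .
\]
The weight is regular whenever its H\"older constants $C_j$ on the $\omega_j$ satisfy $\sum_jC_j\sup_{\omega_j}\abs{f'}^{-\alpha}<\infty$. This always holds for finitely many branches. It also holds if $\xi=e^{\varphi}$ with $\varphi$ uniformly $\alpha$-H\"older on the branches.

Define
\[
\lambda_1:=\lim_{n\to\infty}\norm{\xi^{(n)}}_\infty^{1/n},\qquad
\theta:=\limsup_{n\to\infty}\Big(\sum_{\omega\in\cP_n}d(\omega)\sup_\omega\abs{\xi^{(n)}}\Big)^{1/n},
\]
\[
\rho:=\max\{\lambda_1,\theta\},\qquad
\kappa_t:=\limsup_{n\to\infty}\big\lVert\xi^{(n)}\abs{(f^n)'}^{1-t}\big\rVert_{\Lp1}^{1/n}.
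\]
When $\xi f'$ is bounded we also use $\lambda_2=\lim\norm{\xi^{(n)}(f^n)'}_\infty^{1/n}$ and $\Lambda:=\lim\norm{\Phi_n}_\infty^{1/n}$. For a weight $w\ge0$ with $\sum_j\sup_{\omega_j}w<\infty$, the exponential of the pressure of $\log w$ is
\[
s(w):=\lim_{n\to\infty}\Big(\sum_{\omega\in\cP_n}\sup_\omega w^{(n)}\Big)^{1/n}.
\]
A Banach space $\fB$ is \emph{admissible} if it is continuously embedded in $\Lp1$ and carries a bounded operator, again written $\cL$, which agrees with the transfer operator on $\fB\cap\Lp\infty$. We write $\ress(\fB)$ for the essential spectral radius of this operator.

\begin{main}
Let $f$ and $\xi$ be as above and satisfy \eqref{eq:standing}.
\begin{itemize}
\item[(a)] There is a gauge $W\ge d$ such that $\cL$ is bounded on $\fA_W$ and $\ress(\fA_W)=\rho$. The spectral radius on $\fA_W$ is at most $\max\{\rho,\kappa_0\}$, with equality if $\xi\ge0$.
\item[(b)] Every admissible space with $\fA_d\subset\fB\subset\Lp\infty$ has $\ress(\fB)\ge\rho$.
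\item[(c)] If the weight is regular and $\theta>\lambda_1$, then every admissible space containing $\cC^\alpha$ has $\ress(\fB)\ge\rho$.
\item[(d)] If the weight is regular and $1/f'$ is uniformly H\"older on the branches, with any positive exponent, then in \textup{(a)} one can take $\fA_W=\cC^\alpha+\BV$, and
\[
\rho=\max\{\lambda_1,\kappa_\alpha\}=\max\big\{\lambda_1,\ s(\abs\xi\abs{f'}^{-\alpha})\big\}.
\]
\item[(e)] Suppose that $\xi f'$ is bounded, and that either the weight is regular or $f'\in\Lp p$ with $p=\max\{1,\frac1\alpha-1\}$. Then
\[
\rho\le\Lambda\le\lambda_1^\alpha\lambda_2^{1-\alpha}\qquad\text{and}\qquad\max\{\rho,\kappa_0\}\le\lambda_2 .
\]
\end{itemize}
\end{main}

The proof is in Section~\ref{sec:proof} and rests on the estimates of Section~\ref{sec:sums}. We first discuss the statement.

The hypotheses of \cite[Main Theorem]{Bu13} imply those of (e). So in every case covered there, both radii on $\fA_W$ are within the bounds obtained there. The gain can be large. Let $f$ be piecewise $\cC^{1+\alpha}$ and let $\xi=1/\abs{f'}$. Suppose that $f(x)=2x$ on $(0,\frac12)$, and that on $(\frac12,1)$ there are at most $b$ branches, one of them onto, with $b\le\abs{f'}\le2b$. For large $b$ we have $s(\abs{f'}^{-1-\alpha})\le2^{-1-\alpha}+b^{-\alpha}<\frac12$, and so $\rho=\lambda_1=\frac12$. This is the value which $\BV$ gives for a piecewise $\cC^2$ map. By contrast $\Lambda=\lambda_1^\alpha\lambda_2^{1-\alpha}=2^{-\alpha}$. The bound of \cite{BC} on the Sobolev space $H^t_p$ tends to $s(\xi^q)^{1/q}$ as $t,1/p\to\alpha$, where $q=1/(1-\alpha)$. This is at least $(2^{-q}+(2b)^{-q})^{1/q}>\frac12$.

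The theorem also gives the lower bound on the spectral radius which \cite{Bu13} leaves open, for non-negative weights. If such a weight is regular then $\theta\le\sigma^{-\alpha}s(\xi)$, and (a) with Lemma~\ref{lem:pressure} shows that the spectral radius is $s(\xi)$. It exceeds the essential spectral radius exactly when $s(\xi)>\lambda_1$.

The requirement $\cC^\alpha\subset\fB$ is forced on any space which, like those of \cite{Bu13}, contains the constants and is to serve for all piecewise H\"older weights. Indeed, for the doubling map and $\xi=\frac12u\circ f$ we have $\cL1=u$. The requirement $\BV\subset\fB$ cannot be omitted from (b), because a map with full branches may be studied on $\cC^\alpha$ alone. We make no claim about spaces of unbounded functions when $\theta\le\lambda_1$. If the weight is not regular then $\fA_d$ depends on $f$ and $\xi$, and optimality is relative to that class. In this case some assumption on $f'$ is needed in (e), as we show in Section~\ref{sec:example}.

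\begin{proposition}\label{prop:example}
For all $\alpha,p\in(0,1)$ there are $f$ and $\xi$ satisfying \eqref{eq:standing}, with $\xi f'$ bounded and $\int\abs{f'}^p<\infty$, such that $\ress(\fB)>\lambda_1^\alpha\lambda_2^{1-\alpha}$ for every admissible space containing the constants.
\end{proposition}

So the exponent in (e) is sharp for $\alpha\ge\frac12$. For $\alpha<\frac12$ we do not decide the range $1\le p<\frac1\alpha-1$.

\section{Basic Properties of the Cylinder Sums}\label{sec:sums}

Put $g=\abs\xi$ and $G_n(\omega)=\sup_\omega g^{(n)}$, and let
\[
m_n=\sup_{\omega\in\cP_n}G_n(\omega),\qquad S_n=\sum_{\omega\in\cP_n}G_n(\omega)\le S_1^n,\qquad Z_n=\sum_{\omega\in\cP_n}G_n(\omega)d(\omega).
\]
For $\omega\in\cP_n$ and $k\le n$, let $\omega^k$ be the $(n-k)$-cylinder containing $f^k\omega$. Constants $C$ may change from line to line but never depend on $n$. The definition of $V$ gives
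\begin{equation}\label{eq:VZ}
\sum_{K\in\cP_{l+1}}\osc(\xi,K)\,G_l(K^1)=\sum_{I\in\cP_l}G_l(I)V(I)\le Z_l .
\end{equation}
If $r>\lambda_1$, then for every large $N$ there is a non-empty finite set $\cF\subset\cP_N$ with
\begin{equation}\label{eq:F}
4m_N+\sum_{I\in\cP_N\setminus\cF}G_N(I)\le\tfrac13r^N .
\end{equation}

The weight may vanish, so bounded distortion is not available. The next lemma replaces it.

\begin{lemma}\label{lem:tele}
Let $\omega\in\cP_{n+N}$ and put $g_k(\omega)=\inf_\omega g^{(k)}$. Then
\[
G_{n+N}(\omega)\le g_n(\omega)G_N(\omega^n)+\sum_{k<n}g_k(\omega)\osc(g,\omega^k)\,G_{n+N-k-1}(\omega^{k+1}).
\]
This holds for every bounded $g\ge0$.
\end{lemma}

\begin{proof}
We have $g_{k+1}\ge g_k\inf_{\omega^k}g$, and so $g_k\,g(f^ky)-g_{k+1}\le g_k\osc(g,\omega^k)$ for $y\in\omega$. Multiply by $g^{(n+N-k-1)}(f^{k+1}y)$ and sum over $k<n$. The left side telescopes to $g^{(n+N)}(y)-g_n\,g^{(N)}(f^ny)$.
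\end{proof}

For finitely many branches, results of the following type are classical; see \cite[Chapter 3]{Ba00}.

\begin{lemma}\label{lem:pressure}
Suppose that $w\ge0$, that $\sum_j\sup_{\omega_j}w<\infty$, and that for some $\gamma>0$ we have $\sum_{J\in\cP_1(I)}\osc(w,J)\le C\abs I^\gamma$ for all $I$. Then
\[
s(w)=\max\Big\{\lim_{n\to\infty}\norm{w^{(n)}}_\infty^{1/n},\ \limsup_{n\to\infty}\norm{w^{(n)}(f^n)'}_{\Lp1}^{1/n}\Big\}.
\]
\end{lemma}

\begin{proof}
In this proof $G_n$, $m_n$ and $S_n$ refer to $w$. Both norms are at most $S_n$, which gives one inequality. If it is strict, choose $r<s(w)$ larger than the right side and larger than $\sigma^{-\gamma}s(w)$. Take $N$ and $\cF$ as in \eqref{eq:F}, and sum the inequality of Lemma~\ref{lem:tele} over $\omega\in\cP_{n+N}$.

Consider its first term. Each $n$-cylinder contains at most two $\omega$ with $f^n\omega\ne\omega^n$. These, together with the $\omega$ for which $\omega^n\notin\cF$, contribute at most $\frac13r^NS_n$. The remaining $\omega$ satisfy $\inf_\omega w^{(n)}\le\abs{\omega^n}^{-1}\int_\omega w^{(n)}\abs{(f^n)'}$, so they contribute at most $C_\cF r^n$. Summing the other terms as in \eqref{eq:VZ}, we obtain
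\[
S_{n+N}\le\tfrac13r^NS_n+C_\cF r^n+C\sum_{l=N}^{n+N-1}\sigma^{-\gamma l}S_l\,S_{n+N-1-l},
\]
with $C$ independent of $N$. We may take $N$ so large that $C\sum_{l\ge N}\sigma^{-\gamma l}S_lr^{-l-1}\le\frac13$. Induction on $n$ then gives $S_n=O(r^n)$, contradicting $r<s(w)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Under the hypotheses of part \textup{(e)} of the Main Theorem, $\theta\le\Lambda$.
\end{lemma}

\begin{proof}
Note that $\lambda_1\le\Lambda$. Suppose first that the weight is regular and let $q=1/(1-\alpha)$. H\"older's inequality gives $Z_n\le C(\sum_\omega G_n(\omega)^q)^{1/q}$. Lemma~\ref{lem:pressure} applies to $g^q$, so
\[
\theta\le s(g^q)^{1/q}=\max\Big\{\lambda_1,\ \limsup_{n\to\infty}\norm{\Phi_n}_{\Lp q}^{1/n}\Big\}\le\Lambda .
\]

Now suppose that $f'\in\Lp p$ and fix $r>\Lambda$. For an interval $J$ inside an $n$-cylinder put $e_n(J)=(\abs{f^nJ}/\abs J)^{1-\alpha}$ and $\Gamma_n(J)=e_n(J)\sup_Jg^{(n)}$. Then $\Gamma_{n+k}(J)\le\Gamma_n(J)\Gamma_k(f^nJ)$, and the mean value theorem gives $e_n(J)\inf_Jg^{(n)}\le\norm{\Phi_n}_\infty$. Since $(1-\alpha)/p\le\alpha$, for $J\subset\omega_j$ we have
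\[
e_1(J)\osc(g,J)\le C_\xi\abs J^{\alpha-(1-\alpha)/p}\norm{f'}_{\Lp p(J)}^{1-\alpha}\le C_\xi\norm{f'}_{\Lp p(J)}^{1-\alpha}=:\epsilon(J).
\]
The function $\epsilon$ is bounded and tends to zero uniformly with $\abs J$. Hence $\Gamma_1$ is bounded by some $M$, and
\[
\Gamma_l(J)\le\norm{\Phi_l}_\infty+M^{l-1}\sum_{k<l}\epsilon(f^kJ).
\]
Fix $l$ with $\norm{\Phi_l}_\infty<r^l$. Then $\Gamma_l(J)\le r^l$ whenever $f^lJ$ is short enough. As $\abs{f^k\omega}\le\sigma^{k-n}$ for $\omega\in\cP_n$, it follows that $\Gamma_n(\omega)\le Cr^n$.

Take $N$ and $\cF$ as in \eqref{eq:F}, and let $\delta$ be the least length of an element of $\cF$. If $\abs{f^n\omega}<\delta$ then $f^n\omega$ meets at most two elements of $\cF$. Otherwise $G_n(\omega)\le Cr^n\abs\omega^{1-\alpha}$. Therefore
\[
Z_{n+N}\le\tfrac13r^NZ_n+Cr^n\sum_{\omega\in\cP_n}\abs\omega^{1-\alpha}d(\omega).
\]
The $j$th branch contributes at most $C_\xi\abs\omega^\alpha$ to $V(\omega)$ when $\omega\subset f\omega_j$, and at most two other $n$-cylinders meet $f\omega_j$. So the last sum is at most $1+C_\xi\norm{f'}_{\Lp1}+4S_1$, and $Z_n=O(r^n)$.
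\end{proof}

We turn to the functions which detect $\theta$. For $x<y$ write $d(x,y)=d(y,x)$ for the gauge of the interval $(x,y)$. Oscillations of continuous functions are subadditive, so this defines a continuous metric on $[0,1]$. Let
\[
U_n(y)=\min\{d(a,y),d(y,b)\}\quad\text{for }y\in(a,b)\in\cP_n,
\]
and $U_n=0$ elsewhere. Then $U_{n+1}\le U_n$. Let $\mathcal U_n$ be the set of functions $cU_n$, where $c$ is constant on each $n$-cylinder and $\abs c\le1$. Every $u\in\mathcal U_n$ satisfies $\abs{u(x)-u(y)}\le2d(x,y)$, so $\bigcup_n\mathcal U_n$ is bounded in $\Lip(d)$. Moreover $\cL^nu$ is continuous, being a uniformly convergent sum of continuous functions. Choosing the phases $c$ to agree at a given point, we see that
\[
F_n:=\sup_{u\in\mathcal U_n}\norm{\cL^nu}_{\infty}=\sup_x\sum_{f^ny=x}g^{(n)}(y)U_n(y).
\]

Put $d_n(J)=\min\{d(J),\inf_JU_n\}$. If $J=(x,y)\subset\omega=(a,b)\in\cP_n$, then
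\[
d(J)-d_n(J)\le[d(a,y)-d(a,x)]+[d(x,b)-d(y,b)].
\]
Both brackets are increments of monotone functions. So, for any family of disjoint intervals $J\subset\omega$,
\begin{equation}\label{eq:edge}
\sum_J\big(d(J)-d_n(J)\big)\le2d(\omega).
\end{equation}
Note also that if $J\in\cP_n(K)$ and $\inf_JU_n>0$, then the closure of $J$ lies inside an $n$-cylinder, and so $f^nJ=K$.

\begin{lemma}\label{lem:sup}
$\theta\le\max\{\lambda_1,\limsup F_n^{1/n}\}$.
\end{lemma}

\begin{proof}
Let $r$ exceed the right side, and set
\[
Y_k(\delta)=\sup_{\abs K\le\delta}\ \sum_{J\in\cP_k(K)}d_k(J)\inf_Jg^{(k)} .
\]
Only those $J$ with $f^kJ=K$ contribute. Evaluating at the preimages of one point of $K$ gives $Y_k(\delta)\le F_k$. Also $Y_k(\delta)\le S_k\sup_{\abs J\le\delta}d(J)$, which tends to zero with $\delta$. By dominated convergence we can fix $N$ such that
\[
\sum_{k\ge0}Y_k(\sigma^{-N})r^{-k-1}\le\tfrac13\qquad\text{and}\qquad2m_N\le\tfrac13r^N .
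\]
In the sum $Z_{n+N}$ write $d=(d-d_n)+d_n$. By \eqref{eq:edge} the first part contributes at most $2m_NZ_n$. To the second we apply Lemma~\ref{lem:tele}. In the $k$th term use $d_n\le d_k$, sum first over the $\omega$ with a given $\omega^k$, and then use \eqref{eq:VZ}. This yields
\[
Z_{n+N}\le2m_NZ_n+S_NF_n+\sum_{k<n}Y_k(\sigma^{-N})Z_{n+N-k-1}.
\]
Since $F_n=O(r^n)$, induction gives $Z_n=O(r^n)$.
\end{proof}

For regular weights the uniform norm in this lemma can be replaced by the $\Lp1$ norm. This needs control on the phases of $\xi^{(n)}$.

\begin{lemma}\label{lem:phase}
Suppose that the weight is regular and $\bar\rho>\rho$. Then, for all $n$ and all intervals $I$,
\[
\sum_{\omega\in\cP_n}d(\omega)\osc(\xi^{(n)},\omega\cap f^{-n}I)\le C\bar\rho^{\,n}\abs I^{\alpha^2},
\]
where the oscillation on the empty set is zero.
\end{lemma}

\begin{proof}
For $k<n$ and $K\in\cP_{n-k}$ let $o_k(K)=\osc(\xi,K\cap f^{-(n-k)}I)\,G_{n-k-1}(K^1)$. The $\ell^1$ norm of $o_k$ is at most $Z_{n-k-1}$ by \eqref{eq:VZ}, and its $\ell^\infty$ norm is at most $C_\xi m_{n-k-1}\abs I^\alpha$. Changing the factors of $\xi^{(n)}$ one at a time gives
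\[
\osc(\xi^{(n)},\omega\cap f^{-n}I)\le\sum_{k<n}o_k(\omega^k)\sup_\omega g^{(k)} .
\]
Among the $n$-cylinders inside a fixed $\omega'\in\cP_k$ the map $\omega\mapsto\omega^k$ is injective. By H\"older's inequality,
\[
\sum_{\omega\subset\omega'}\abs\omega^\alpha o_k(\omega^k)\le\abs{\omega'}^\alpha\norm{o_k}_{\ell^{1/(1-\alpha)}}\le\abs{\omega'}^\alpha\norm{o_k}_{\ell^1}^{1-\alpha}\norm{o_k}_{\ell^\infty}^\alpha .
\]
The sum in the statement is therefore at most $C\abs I^{\alpha^2}\sum_{k<n}Z_kZ_{n-k-1}^{1-\alpha}m_{n-k-1}^\alpha$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:L1}
Suppose that the weight is regular and let $E_n=\sup_{u\in\mathcal U_n}\norm{\cL^nu}_{\Lp1}$. Then $\theta\le\max\{\lambda_1,\limsup E_n^{1/n}\}$.
\end{lemma}

\begin{proof}
Suppose instead that $\lambda_1<\theta$ and $E_n\le Cr_0^n$ with $0<r_0<\theta$. We show that $\limsup F_n^{1/n}<\theta$, contradicting Lemma~\ref{lem:sup}.

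Fix an interval $K$. Let $\cP_n^*(K)$ consist of the $J\in\cP_n(K)$ with $\inf_JU_n>0$. Each $x\in K$ has exactly one $f^n$-preimage $x_J$ in each such $J$. Put
\[
X_n(K)=\sup_{x\in K}\sum_{J\in\cP_n^*(K)}g^{(n)}(x_J)\inf_JU_n .
\]
Given $x\in K$ and $\delta\le\abs K$, take an interval $I$ of length $\delta$ with $x\in I\subset K$. On the cylinder containing $J\in\cP_n^*(K)$ choose $c$ of modulus one with $c\,\xi^{(n)}(x_J)\ge0$, and let $c=0$ on the other cylinders. By Lemma~\ref{lem:phase}, for any $\bar\rho>\theta$ we have throughout $I$
\[
\operatorname{Re}\cL^n(cU_n)\ge\sum_{J\in\cP_n^*(K)}g^{(n)}(x_J)\inf_JU_n-C\bar\rho^{\,n}\delta^{\alpha^2}.
\]
Averaging over $I$ gives $X_n(K)\le Cr_0^n/\delta+C\bar\rho^{\,n}\delta^{\alpha^2}$. Take $\delta=(r_0/\theta)^{n/2}$ for large $n$, and $\bar\rho$ close to $\theta$. We obtain $r\in(\lambda_1,\theta)$, independent of $K$, such that
\begin{equation}\label{eq:X}
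X_n(K)\le C_Kr^n .
\end{equation}

For this $r$ take $N$ and $\cF$ as in \eqref{eq:F}. Call $\omega\in\cP_{k+N}$ \emph{central} if $\omega^k\in\cF$ and $d(\omega)\le2\inf_\omega U_k$. If the second condition fails then $d(\omega)\le2(d(\omega)-d_k(\omega))$. So \eqref{eq:edge} and \eqref{eq:F} give, for each $\omega'\in\cP_k$,
\begin{equation}\label{eq:noncentral}
\sum_{\omega\subset\omega'\text{ not central}}G_{k+N}(\omega)d(\omega)\le r^NG_k(\omega')d(\omega').
\end{equation}
Let $1\le l\le n/N$ and consider $\sum_{f^ny=x}g^{(n)}(y)U_n(y)$. For each $y$, look at the $(k+N)$-cylinders containing $y$, where $k=n-iN$ and $1\le i\le l$. The gauge of each is at least $U_n(y)$. By \eqref{eq:noncentral}, the points $y$ for which none of them is central contribute at most $r^{lN}Z_{n-lN}$. The points for which the $i$th is central contribute at most $2S_{iN}\max_{K\in\cF}X_k(K)$, as one sees by summing first over the $y$ with a given $f^ky$. With \eqref{eq:X} this gives
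\[
F_n\le r^{lN}Z_{n-lN}+C\sum_{i=1}^lS_1^{iN}r^{n-iN}.
\]
Take $l=\lfloor\eta n/N\rfloor$ with $\eta>0$ small. Since $S_1\ge\theta>r$, we find
\[
\limsup_{n\to\infty}F_n^{1/n}\le\max\{r^\eta\theta^{1-\eta},\ S_1^\eta r^{1-\eta}\}<\theta.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

For a non-negative function $W$ of intervals, put
\[
TW(I)=\sum_{J\in\cP_1(I)}W(J)\inf_Jg .
\]
The map $T$ is additive and monotone, and $T^nW(I)\le\sum_{J\in\cP_n(I)}W(J)\inf_Jg^{(n)}$.

\begin{lemma}\label{lem:upper}
Let $W$ be a gauge with $V\le CW$, and suppose that $T^nW\le\tau_nW$ for finite constants $\tau_n$. Then $\cL$ is bounded on $\fA_W$ and
\[
\ress(\fA_W)\le\max\Big\{\lambda_1,\ \limsup_{n\to\infty}\tau_n^{1/n}\Big\}.
\]
\end{lemma}

\begin{proof}
We lift $\cL$ to $\Lip(W)\oplus\fM$. Write $f\omega_j=(a_j,b_j)$. For $u\in\Lip(W)$ let $u_j$ equal $(\xi u)\circ(f|_{\omega_j})^{-1}$ on $(a_j,b_j)$, extended continuously to $[0,1]$ by constants. Let $\xi_j$ be this function when $u=1$, so that $V(I)=\sum_j\osc(\xi_j,I)$. By \eqref{eq:standing} the set
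\[
\mathcal K=\Big\{\sum_j(c_j\delta_{a_j}+c_j'\delta_{b_j}):\abs{c_j},\abs{c_j'}\le G_1(\omega_j)\Big\}
\]
is compact in the norm of $\fM$.

Apply \eqref{eq:split} to each term of $\cL u=\sum_ju_j\one_{(a_j,b_j)}$. We get $\cL u=\pi(Au,Qu)$, where $Au=\sum_j(u_j-u_j(a_j))$ and $Qu\in\norm u_\infty\mathcal K$. So $Q$ is compact and $\norm{Au}_\infty\le2S_1\norm u_\infty$. On $J\subset\omega_j$, writing $\xi=\xi(y)+(\xi-\xi(y))$ and optimising over $y\in J$ gives
\[
\osc(\xi u,J)\le\osc(u,J)\inf_Jg+2\norm u_\infty\osc(\xi,J).
\]
Therefore $\osc(Au,\cdot)\le T\osc(u,\cdot)+2\norm u_\infty V$. Iterating,
\[
\norm{A^nu}_W\le\tau_n\norm u_W+C_n\norm u_\infty .
\]
We now argue as Hennion does in \cite{He}. The unit ball of $\Lip(W)$ is covered by finitely many sets of arbitrarily small uniform diameter. So its image under $A^n$ is covered by finitely many balls of any radius greater than $2\tau_n$. Hence $\ress(A)\le\limsup\tau_n^{1/n}$.

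Next, for $t\in[0,1]$, apply \eqref{eq:split} to each term of $\cL\one_{(t,1)}=\sum_j\xi_j\one_{f(\omega_j\cap(t,1))}$. We get
\[
\cL\one_{(t,1)}=\pi(B_t,\ D_t+Q_t'),
\]
where $B_t(0)=0$, $\osc(B_t,\cdot)\le V$ and $Q'_t\in\mathcal K$. Here $D_t=\operatorname{sgn}(f'(t))\,\xi(t)\,\delta_{f(t)}$ if $t\in\bigcup_j\omega_j$, and $D_t=0$ otherwise. The values $B_t(x)$ and the coefficients of $Q'_t$ are Borel functions of $t$. Integrating against $\nu\in\fM$ gives $\cL\pi(0,\nu)=\pi(B\nu,D\nu+Q'\nu)$, where $B:\fM\to\Lip(W)$ is bounded, $Q'$ is compact, and $D\nu=f_*(\operatorname{sgn}(f')\,\xi\,\nu)$. In particular $\norm{D^n}\le m_n$.

Altogether $\cL\pi=\pi\widehat\cL$, where
\[
\widehat\cL=\begin{pmatrix}A&B\\0&D\end{pmatrix}+\begin{pmatrix}0&0\\Q&Q'\end{pmatrix}.
\]
The first matrix is triangular and the second is compact, so $\ress(\widehat\cL)\le\max\{\ress(A),\lambda_1\}$. Finally, $\pi$ maps the open unit ball onto that of $\fA_W$. So $\cL$ is bounded on $\fA_W$, and Nussbaum's formula gives $\ress(\fA_W)\le\ress(\widehat\cL)$.
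\end{proof}

The lower bounds rest on the observation that finitely many eigenfunctions cannot combine into a non-zero function with very small support. By the closed graph theorem, all inclusions between spaces below are continuous.

\begin{lemma}\label{lem:local}
Let $\fB$ be admissible and $r>\ress(\fB)$. There are $\delta>0$ and $C$ such that $\norm{\cL^nh}_\fB\le Cr^n\norm h_\fB$ whenever $\cL^nh$ vanishes outside a set of measure at most $\delta$. If $\Lip(d)\subset\fB$, then also
\[
\sup_{u\in\mathcal U_n}\norm{\cL^nu}_\fB=O(r^n).
\]
\end{lemma}

\begin{proof}
Let $E\subset\fB$ be the finite-dimensional spectral subspace for the spectrum in $\{\abs z\ge r\}$. Then $\cL^nh=e+h'$ with $e\in E$ and $\norm{h'}_\fB\le Cr^n\norm h_\fB$. The $\Lp1$ unit sphere of $E$ is compact, hence uniformly integrable. So there is $\delta>0$ such that $\int_H\abs e\le\frac12\norm e_{\Lp1}$ for all $e\in E$ and all sets $H$ of measure at most $\delta$. If $\cL^nh$ vanishes outside such a set, then $e=-h'$ outside it, and $\norm e_{\Lp1}\le2\norm{h'}_{\Lp1}$. All norms on $E$ are equivalent, so the first claim follows.

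Choose $k$ with $\sigma^{-k}\le\delta$, and group the $k$-cylinders into finitely many disjoint sets $H_i$ of measure at most $\delta$. Any $u\in\mathcal U_{n+k}$ is the sum of the functions $h_i=u\cdot\one_{H_i}\circ f^n$. These again lie in $\mathcal U_{n+k}$, so they are bounded in $\fB$ uniformly in $n$ and $u$. Since $\cL^nh_i$ vanishes outside $H_i$, we get $\norm{\cL^nu}_\fB\le Cr^n$. Applying $\cL^k$ gives the second claim.
\end{proof}

We can now prove the five parts of the theorem.

\emph{Part} (b). Let $r>\ress(\fB)$. Given a point $y$ of an $n$-cylinder, apply Lemma~\ref{lem:local} to the indicator function of a sufficiently short interval around $y$; such test functions go back to \cite{Ke84}. Indicators of intervals are bounded in $\BV$, and $\fB\subset\Lp\infty$, so $g^{(n)}(y)\le Cr^n$. Thus $\lambda_1\le r$. The second claim of the same lemma gives $F_n=O(r^n)$, and Lemma~\ref{lem:sup} gives $\theta\le r$.

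\emph{Part} (c). Here $\Lip(d)=\cC^\alpha$. Lemma~\ref{lem:local} gives $\limsup E_n^{1/n}\le\ress(\fB)$. Since $\theta>\lambda_1$, Lemma~\ref{lem:L1} gives $\rho=\theta\le\ress(\fB)$.

\emph{Part} (a). Let
\[
Z_n(I)=\sum_{J\in\cP_n(I)}d(J)\sup_Jg^{(n)} .
\]
This function of $I$ is monotone, is bounded by $Z_n$, and tends to zero uniformly with $\abs I$. If $K\in\cP_1(I)$ and $J\in\cP_n(K)$, then $\inf_Kg\cdot\sup_Jg^{(n)}\le\sup_Jg^{(n+1)}$. Hence $TZ_n(\cdot)\le Z_{n+1}(\cdot)$. For $r>\rho$ put
\[
C_r=\sup_{n\ge0}\,(n+1)^2\Big(Z_n+\frac1{n!}\Big)r^{-n}<\infty,\qquad\text{and let}\quad v_n=\inf_{r>\rho}C_rr^n .
\]
Then $v_n>0$, $v_n\ge(n+1)^2Z_n$ and $\limsup v_n^{1/n}\le\rho$. The sequence $\log v_n$ is an infimum of affine functions of $n$, hence concave, so $v_{n+k}/v_n\le v_k/v_0$. The series
\[
W(I)=\sum_{n\ge0}\frac{v_0}{v_n}Z_n(I)
\]
converges uniformly and defines a gauge with $W\ge d\ge V$ and $T^kW\le(v_k/v_0)W$. Lemma~\ref{lem:upper} gives $\ress(\fA_W)\le\rho$, and (b) gives equality.

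A point $z$ of the spectrum with $\abs z>\rho$ has a bounded eigenfunction $h$. Changing variables,
\[
\abs z^n\norm h_{\Lp1}=\norm{\cL^nh}_{\Lp1}\le\norm h_\infty\norm{\xi^{(n)}(f^n)'}_{\Lp1},
\]
so $\abs z\le\kappa_0$. If $\xi\ge0$ then $\norm{\cL^n1}_{\Lp1}=\norm{\xi^{(n)}(f^n)'}_{\Lp1}$, so the spectral radius is at least $\kappa_0$. It is always at least $\rho$.

\emph{Part} (d). The weight $w=g\abs{f'}^{-\alpha}$ satisfies $\osc(w,J)\le\osc(\xi,J)+CG_1(\omega_j)\abs J^\gamma$ for $J\subset\omega_j$ and some $\gamma>0$. So Lemma~\ref{lem:pressure} applies. As $w\le g$, it gives $\max\{\lambda_1,s(w)\}=\max\{\lambda_1,\kappa_\alpha\}$. For $W(I)=\abs I^\alpha$ the mean value theorem gives
\[
T^nW(I)\le\sum_{J\in\cP_n(I)}\abs J^\alpha\inf_Jg^{(n)}\le W(I)\sum_{\omega\in\cP_n}\sup_\omega w^{(n)} .
\]
Also $\kappa_\alpha\le\theta$, because $\int_\omega\abs{(f^n)'}^{1-\alpha}\le\abs\omega^\alpha$ for $\omega\in\cP_n$. By (b) and Lemma~\ref{lem:upper},
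\[
\rho\le\ress(\cC^\alpha+\BV)\le\max\{\lambda_1,s(w)\}=\max\{\lambda_1,\kappa_\alpha\}\le\rho .
\]
The spectral radius is treated as in (a).

\emph{Part} (e). Lemma~\ref{lem:compare} gives $\rho\le\Lambda$. Since $\Phi_n=\abs{\xi^{(n)}}^\alpha\abs{\xi^{(n)}(f^n)'}^{1-\alpha}$, we have $\Lambda\le\lambda_1^\alpha\lambda_2^{1-\alpha}$. Finally $\lambda_1\le\lambda_2$ and $\kappa_0\le\lambda_2$. \qed

\section{The Integrability of the Derivative}\label{sec:example}

To prove Proposition~\ref{prop:example} we add transient branches to the doubling map, so that many small oscillations of the weight add up to a rough function. Gou\"ezel \cite{Go} used infinitely many branches for a related purpose, to destroy the invariance of $\BV$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
After rescaling we may work on $(0,2)$. On $(0,1)$ let $f(x)=2x\bmod1$ and $\xi=\frac12$. Fix $0<\epsilon<\alpha(1-p)$ and put
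\[
M_k=\lceil2^{\epsilon k}\rceil,\qquad\ell_k=\frac1{k^2M_k},\qquad a_k=(2^{-k}\ell_k)^\alpha .
\]
Let $k$ range over the set $\mathcal N$ of all sufficiently large powers of two, so that $a_k<\ell_k\le\frac18$. Place $M_k$ intervals of length $\ell_k$, for each $k\in\mathcal N$, side by side starting from the point $1$. Map the remaining subinterval of $(1,2)$ affinely onto $(0,1)$, with weight zero.

On each interval $\omega$ of length $\ell_k$, let $f$ be the inverse of a $\cC^1$ diffeomorphism $\psi:(0,1)\to\omega$, and let
\[
\xi(\psi(x))=a_ke^{2\pi i2^kx}.
\]
We choose $\psi'$ with mean $\ell_k$, with values in $[a_k,\frac12]$, and equal to $a_k$ outside a set of measure $4\ell_k$. We also take it periodic, with period $\tau\le2^{-k/(1-\alpha)}$ and $1/\tau$ an integer.

Then $\abs{\xi f'}\le1$ and $\int_\omega\abs{f'}^p=\int_0^1(\psi')^{1-p}\le a_k^{1-p}+4\ell_k$. The choice of $\epsilon$ makes $\sum_kM_ka_k^{1-p}$ finite. So $\int\abs{f'}^p<\infty$, and the series in \eqref{eq:standing} converges.

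To check the H\"older condition let $t=\abs{x-y}$, so that $\abs{\xi(\psi x)-\xi(\psi y)}\le2\pi a_k\min\{1,2^kt\}$. If $t\ge\tau$, this is at most $2\pi(\ell_kt)^\alpha$, while $\abs{\psi x-\psi y}\ge\ell_kt/2$. If $t<\tau$, it is at most $2\pi(a_kt)^\alpha$, while $\abs{\psi x-\psi y}\ge a_kt$. Thus \eqref{eq:standing} holds. Clearly $\lambda_1=\frac12$ and $\lambda_2=1$.

The function $\cL1$ equals $1+\sum_{k\in\mathcal N}M_ka_ke^{2\pi i2^kx}$ on $(0,1)$ and vanishes on $(1,2)$. Therefore
\[
\sum_{n\ge0}z^n\int_0^1e^{-2\pi ix}\,\cL^{n+1}1(x)\,dx=\sum_{k\in\mathcal N}M_ka_kz^k .
\]
The right side has radius of convergence $R=2^{\alpha-\epsilon(1-\alpha)}$. Its consecutive exponents have ratio two, so the circle $\abs z=R$ is a natural boundary by Hadamard's gap theorem. If $\fB$ is admissible and contains the constants, the left side extends meromorphically to $\abs z<1/\ress(\fB)$. Hence $\ress(\fB)\ge1/R>2^{-\alpha}=\lambda_1^\alpha\lambda_2^{1-\alpha}$.
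\end{proof}

\end{document}
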